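# Bernoulli Numbers and Euler Characteristics of Locally Symmetric Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an irreducible symmetric space of noncompact type whose compact dual $X_u$ has nonzero Euler characteristic. We show that the Euler characteristic of every arithmetic manifold modelled on $X$ is divisible by an explicit product of numerators of Bernoulli numbers, whatever its field of definition. We then prove that an odd prime $p$ is regular exactly when every such $X_u$ receives a tangential map of degree prime to $p$ from a closed manifold modelled on $X$. As a by-product, the Euler characteristics of closed Cayley hyperbolic manifolds have greatest common divisor $3\cdot 691$.

**Introduction.** Let $X$ be a symmetric space of noncompact type and $X_u$ its simply connected compact dual. By an $X$-manifold we mean a complete connected manifold of finite volume with universal cover $X$. Assume that $\chi(X_u)\neq0$. Hirzebruch's proportionality principle [17] says that the Pontryagin numbers of a closed oriented $X$-manifold $M$ are, up to sign, those of $X_u$ multiplied by
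$$c(M)=\chi(M)/\chi(X_u).$$
Okun [24] showed that, after passing to a finite cover, there is a *tangential* map $f:M\to X_u$, that is, a map with $f^*TX_u\cong TM$. Its degree is $\pm c(M)$, so it is injective on rational cohomology. Lafont and Roy [21, §5] asked what can be said about
$$f^*:H^*(X_u,\mathbf F_p)\longrightarrow H^*(M,\mathbf F_p).$$
By Poincaré duality this map is injective precisely when $p\nmid c(M)$. We are thus led to ask which primes are forced to divide the Euler characteristic of an $X$-manifold.

The Euler characteristic of an individual arithmetic group is given by the formulae of Harder [16] and Prasad [25]. Serre [27] and Brown [6] used finite subgroups to bound its denominator. Its numerator has been examined field by field in the study of small quotients, for instance in [26] and [10]. For recent work on mod 2 invariants of real hyperbolic manifolds, see [7]. We need a statement valid over all number fields at once.

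For even $d\ge2$, let $N_d$ be the numerator of $|\zeta(1-d)|=|B_d|/d$. For irreducible $X$, let $N(X)$ be the product of the $N_d$ over the even degrees $d$ of the Weyl group of the complexified isometry group. In type $D_r$ we omit the degree of the Pfaffian, and in type $A_{n-1}$ we remove from the product all primes dividing $n$. Our first result is the following (Theorems 4.2 and 4.3).

**Theorem A.** *Let $X$ be irreducible with $\chi(X_u)\ne0$. Then $N(X)$ divides $\chi(M)$ for every arithmetic $X$-manifold $M$. If the Dynkin diagram has no nontrivial automorphism, the greatest common divisor of these Euler characteristics divides $\chi(X_u)N(X)$.*

No congruence hypothesis is made. Arithmeticity is automatic unless $X$ is a real or complex hyperbolic space [22, 8, 14]. For example, every quaternionic hyperbolic manifold of finite volume and quaternionic dimension at least $5$ has Euler characteristic divisible by $691$.

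The difficulty is that, when the field of definition $F$ meets $\mathbf Q(\mu_p)$ in a large subfield, the denominators of the zeta values of $F$ may cancel the Bernoulli numerators. We show that these denominators are compensated by local factors, by local Galois cohomology above $p$, or by a finite $p$-subgroup of the lattice.

In the opposite direction we construct manifolds for each odd regular prime. This gives a geometric form of Kummer's criterion (Theorem 5.3).

**Theorem B.** *For an odd prime $p$, the following conditions are equivalent:*

1. *$p$ is regular;*
2. *for every $X$ with $\chi(X_u)\ne0$, there are a closed $X$-manifold $M$ and a tangential map $M\to X_u$ that is injective on $H^*(\ ,\mathbf F_p)$;*
3. *for every quaternionic hyperbolic space $X$, there is an $X$-manifold $M$ such that $c(M)$ is a $p$-adic unit.*

The last section treats the Cayley plane at all primes (Theorem 6.1).

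**Theorem C.** *The Euler characteristics of the closed Cayley hyperbolic manifolds generate $2073\,\mathbf Z$. Their signatures generate $691\,\mathbf Z$.*

We do not treat spaces with $\chi(X_u)=0$. For a general fixed $X$, we also leave open whether an irregular prime not dividing $N(X)$ can divide $c(M)$ for all closed $M$.

## 1. Preliminaries

### 1.1. Notation and setting

Unless otherwise stated, $X$ is irreducible and $\chi(X_u)\neq0$. Write $X=G/K$, where $G$ is the group of real points of a simply connected simple algebraic group. The groups $G$ and $K$ have the same absolute rank $r$, and $\chi(X_u)=[W:W_K]$ is the index of their Weyl groups.

Let $d_1,\dots,d_r$ be the degrees of $W$. We call *twisted* the odd degrees in types $A$ and $E_6$, and the degree of the Pfaffian in type $D$. The remaining degrees are called *plain*. They are the ones that occur in $N(X)$.

Throughout, $\operatorname{ord}$ denotes the $p$-adic valuation. An *irregular index* of $p$ is an even $k$ with $2\le k\le p-3$ and $p\mid N_k$. The prime divisors of the numbers $N_d$ are the irregular primes, so they are at least $37$. We have $N_d=1$ for $d\le10$ and for $d=14$, while $N_{12}=691$ and $N_{18}=43867$ are prime. In particular $N(X)=1$ in types $G_2$ and $D_4$.

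An arithmetic lattice of $G$ comes from a simply connected group $\mathcal G$ over a totally real field $F$, with $\mathcal G(F_{v_0})=G$ at one real place and $\mathcal G(F_v)$ compact at the others. Triality forms will not be needed. The Galois action on the Dynkin diagram is then given by a character $\varepsilon$ of order at most $2$, which cuts out an extension $F'/F$. Put $\varepsilon_i=\varepsilon$ if $d_i$ is twisted and $\varepsilon_i=1$ otherwise. At every real place $\mathcal G$ is an inner form of the compact group, so $\varepsilon_i$ has sign $(-1)^{d_i}$ there. We set
$$\mathcal L=\prod_{i=1}^r L_F(1-d_i,\varepsilon_i).$$

### 1.2. The volume formula

A *principal* arithmetic subgroup is a group $\Lambda=\mathcal G(F)\cap\prod_vJ_v$, where $(J_v)$ is a coherent family of parahoric subgroups. Let $k_v$ be the residue field at $v$, and let $M_v$ be the reductive quotient of $J_v$.

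If $F'/F$ is unramified at $v$, let $H_v$ be the reduction of the quasi-split inner form of $\mathcal G$. Otherwise let $H_v$ be a split semisimple $k_v$-group whose degrees are the plain degrees. Put
$$\lambda_v=|H_v(k_v)|'\,/\,|M_v(k_v)|',$$
where $|\ |'$ denotes the part of the order prime to the characteristic of $k_v$. Thus $\lambda_v=1$ if $J_v$ is hyperspecial, and $\lambda_v$ is a $p$-adic unit if $v\mid p$. The $\lambda_v$ are integers (see [26]).

Prasad's formula [25, Theorem 3.7], combined with the functional equation (see [2, §4] and [15]), reads
$$|\chi(\Lambda)|=2^{-r[F:\mathbf Q]}\,\chi(X_u)\,|\mathcal L|\prod_v\lambda_v. \tag{1}$$

Let $M$ be an arithmetic $X$-manifold, not of type $D_4$. The image of $G$ has $2$-power index in the isometry group of $X$. The inverse image $\widetilde\Gamma\subset G$ of $\pi_1(M)$ normalizes some principal arithmetic subgroup $\Lambda$, and every prime factor of $[N_G(\Lambda):\Lambda]$ divides the order of the centre of $\mathcal G$ [2, 1.4 and 2.9].

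Suppose that the odd prime $p$ does not divide the order of this centre. Then $\Gamma=\widetilde\Gamma\cap\Lambda$ has no element of order $p$, and
$$\operatorname{ord}\chi(M)=\operatorname{ord}[\Lambda:\Gamma]+\operatorname{ord}\chi(X_u)+\operatorname{ord}\mathcal L+\sum_{v\nmid p}\operatorname{ord}\lambda_v. \tag{2}$$

### 1.3. Homogeneous spaces

We use strong approximation and the Hasse principle for simply connected groups, together with the next two results.

**(H1)** (Borovoi [4, §7].) Let $Y$ be a homogeneous space of $\mathcal G$ over $F$ with connected geometric stabilizer. The largest toric quotient of the stabilizer has a canonical $F$-form $C$. If $C$ is anisotropic at a finite place $v$, then $Y(F_v)\neq\emptyset$. If there is such a place and $Y$ has points everywhere locally, then $Y(F)\neq\emptyset$.

**(H2)** Let $Z$ be a connected reductive $F$-group whose largest toric quotient is anisotropic at a finite place $\mathfrak p$. Then the map
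$$H^1(F,Z)\longrightarrow\bigoplus_{v\ne\mathfrak p}H^1(F_v,Z)$$
is surjective.

Indeed, the image of $H^1(F,Z)$ in the sum over all places is the kernel of Kottwitz's map to the torsion subgroup of the Galois coinvariants of $\pi_1(Z)$ ([20, 1.2 and 2.6], [5, §5]). Under our hypothesis the local coinvariants at $\mathfrak p$ are finite. They are therefore identified with $H^1(F_{\mathfrak p},Z)$, and they surject onto the global coinvariants.

## 2. Zeta values and wild kernels

Let $p$ be odd and let $\omega$ be the cyclotomic character modulo $p$. The image of the $p$-adic cyclotomic character of $F$ has the form $\mu_e\times(1+p^m\mathbf Z_p)$, where $e=[F(\mu_p):F]$ is even. For $v\mid p$, define $e_v$ and $m_v$ in the same way for $F_v$. Then $e_v\mid e$ and $m_v\ge m$.

For $j\ne0$ and a character $\eta$ of order at most $2$, we have
$$\operatorname{ord}|H^0(F,\mathbf Q_p/\mathbf Z_p(j)\otimes\eta)|=\begin{cases}m+\operatorname{ord}j&\text{if }\eta\omega^j=1,\\0&\text{otherwise,}\end{cases} \tag{3}$$
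and similarly over $F_v$. Put
$$\delta=\sum_i\operatorname{ord}|H^0(F,\mathbf Q_p/\mathbf Z_p(d_i)\otimes\varepsilon_i)|,\qquad \tau_v=\sum_i\operatorname{ord}|H^0(F_v,\mathbf Q_p/\mathbf Z_p(1-d_i)\otimes\varepsilon_i)|.$$
For even $d\geq 2$, the étale wild kernel is
$$WK_d(F)=\ker\Big(H^2(o_F[1/p],\mathbf Z_p(d))\to\bigoplus_{v\mid p}H^2(F_v,\mathbf Z_p(d))\Big).$$

The main conjecture, proved by Wiles [33], has the following consequence (see [18]). If $d\ge 2$ and $\eta$ has order at most $2$ and sign $(-1)^d$ at all real places, then
$$\operatorname{ord}L_F(1-d,\eta)=\operatorname{ord}|H^2(o_{F_\eta}[1/p],\mathbf Z_p(d))^\eta|-\operatorname{ord}|H^0(F,\mathbf Q_p/\mathbf Z_p(d)\otimes\eta)|. \tag{4}$$
Here $F_\eta$ is the field cut out by $\eta$.

**Proposition 2.1.** *We have*
$$\operatorname{ord}\mathcal L\ \ge\sum_{d_i\ \mathrm{plain}}\operatorname{ord}|WK_{d_i}(F)|+\sum_{v\mid p}\tau_v-\delta .$$

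**Proof.** Apply (4) to each pair $(d_i,\varepsilon_i)$. By Poitou–Tate duality, the cokernel of the localization of the group $H^2$ at the places above $p$ is dual to $H^0(F,\mathbf Q_p/\mathbf Z_p(1-d_i)\otimes\varepsilon_i)$. This group vanishes, since complex conjugation acts on the coefficients by $-1$. By local duality, the targets of the localization maps contribute $\sum\tau_v$. For a plain degree the kernel is $WK_{d_i}(F)$. ∎

Fix an odd prime $q$ that topologically generates $\mathbf Z_p^\times$. Such auxiliary primes go back to Minkowski (see [28]). They are also the simplest primitive primes in the sense of [13, 23]. For $d\ge2$ and a Dirichlet character $\psi$ of $p$-power conductor with $\psi(-1)=(-1)^d$, put
$$b(d,\psi)=(1-\psi(q)q^d)\,L(1-d,\psi).$$

**Lemma 2.2.** *The number $b(d,\psi)$ is $p$-integral. It fails to be a unit precisely when the character $\psi(x)x^d$ of $\mathbf Z_p^\times$ is congruent to $x^k$, modulo the maximal ideal, for an irregular index $k$.*

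**Proof.** Up to the unit $1-\psi(p)p^{d-1}$, the number $b(d,\psi)$ is the integral of $\psi(x)x^d$ against a $\mathbf Z_p$-valued measure on $\mathbf Z_p^\times$ depending only on $q$ [32, Theorem 12.2]. It therefore suffices to consider $b(k,1)$ for even $k\le p-1$. If $k<p-1$, then $1-q^k$ is a unit. If $k=p-1$, it has valuation $1$, while $\zeta(1-k)$ has valuation $-1$. ∎

The next lemma rests on Galois codescent for wild kernels, which is studied in general in [19].

**Lemma 2.3.** *Let $d\geq 2$ be even. Then:*

1. *$\operatorname{ord}|WK_d(F)|\ge\operatorname{ord}N_d$;*
2. *$\operatorname{ord}|WK_d(F)|\ge m\cdot\#\{\text{irregular indices }k\equiv d \bmod e\}$.*

**Proof.** Let $F_0$ be a subfield of $F$, and put $A=\mathbf Q_p/\mathbf Z_p(1-d)$. The Galois closure $\widetilde F$ of $F$ is totally real, so $H^0(\widetilde F,A)=0$. By inflation and restriction, $H^1(F_0,A)$ injects into $H^1(\widetilde F,A)$, hence into $H^1(F,A)$. By Poitou–Tate duality, the corestriction $WK_d(F)\to WK_d(F_0)$ is surjective.

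Suppose that $F_0\subset\mathbf Q(\mu_{p^\infty})$. As $p$ is totally ramified, the local $H^2$ vanishes, and (4) gives
$$\operatorname{ord}|WK_d(F_0)|=\sum_\psi\operatorname{ord}b(d,\psi),$$
where $\psi$ runs over the characters of $F_0$. The choice $F_0=\mathbf Q$ proves the first assertion.

For the second, take $F_0=F\cap\mathbf Q(\mu_{p^\infty})$, which is the subfield of index $e$ in $\mathbf Q(\mu_{p^m})$. If $k\equiv d\bmod e$, the characters of $F_0$ with $\psi(x)x^d\equiv x^k$ form $m$ Galois orbits over $\mathbf Q_p$. When $k$ is an irregular index, the product of the $b(d,\psi)$ over each orbit lies in $p\mathbf Z_p$. ∎

## 3. Finite subgroups of arithmetic groups

In this section $\mathcal G$ has type $A_{n-1}$ ($n\ge3$), $B_r$, $C_r$, $D_r$ ($r\ge5$), $F_4$, $E_7$ or $E_8$. The prime $p$ is odd. We assume that $p\nmid n$ in type $A_{n-1}$, and that $p>7$ in the exceptional types, so that there $p\nmid|W|$.

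### 3.1. Conjugacy classes

Let $Q$ be a finite $p$-group. A *class* is a geometric conjugacy class of homomorphisms $Q\to\mathcal G$. It is *stable* over a field if the absolute Galois group of that field preserves it. We write $Z_Q$ for the centralizer in characteristic zero and $C_Q$ for its largest toric quotient. The classes have the following description.

(a) In type $A_{n-1}$, they are the $n$-dimensional representations $\bigoplus\rho^{n_\rho}$ with trivial determinant. The diagram automorphism acts by duality. The group $Z_Q$ is the kernel of $\prod\det_\rho^{\dim\rho}$ on $\prod GL_{n_\rho}$. It is connected, because $p\nmid n$ forces some $\rho$ of dimension one to occur. A Galois element $\sigma$ sends $\det_\rho$ to $\det_{\sigma\rho}$ if $\varepsilon(\sigma)=1$, and to $\det_{(\sigma\rho)^\vee}^{-1}$ otherwise.

(b) In types $B$, $C$ and $D$, a class gives a self-dual representation $V$ in the standard module. No nontrivial irreducible representation of $Q$ is self-dual. Hence $V$ determines the class, except in type $D$ with $V^Q=0$. In that case there are two classes, distinguished by the family of a chosen $Q$-stable maximal isotropic subspace, and the diagram automorphism exchanges them.

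The centralizer in $Sp(V)$ or $SO(V)$ is $\prod GL_{n_\rho}$ times $Sp(V^Q)$ or $SO(V^Q)$, the product being over the pairs $\{\rho,\rho^\vee\}$ of nontrivial constituents. Its inverse image in the spin group is connected, since each $\dim\rho$ is odd. The Galois group permutes the characters $\det_\rho$, and $\det_{\rho^\vee}=\det_\rho^{-1}$.

(c) In the exceptional types, every homomorphism from $Q$ factors through a maximal torus $T$ and has connected centralizer [3, 30]. The classes are the $W$-orbits in $\operatorname{Hom}(Q,T)$.

These lists of classes are the same in every characteristic other than $p$, compatibly with reduction.

In type $D$ we need one sign. Let $V'$ be a representation with $F$-valued character and no invariants. The field of values of a nontrivial irreducible character of $Q$ contains $\mu_p$, so $\mu_e$ permutes the isotypic components of $V'$ freely. Fix a generator of $\mu_e$ and take the first half of each orbit. This gives a maximal isotropic subspace, which meets its image under the generator in codimension $\dim V'/e$. The Galois group therefore acts on the two families through $\omega^{\dim V'/2}$. We conclude:

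**(S)** *In type $D_r$, let $V$ have $F$-valued character. If $V^Q=0$, its classes are stable precisely when $\varepsilon=\omega^r$. If $\dim V^Q=2$, the Galois group acts on the characters of the factor $SO(V^Q)$ through $\varepsilon\omega^{r-1}$.*

### 3.2. Local embeddings

Let $P$ be a finite $p$-group with an $F$-stable class of injective homomorphisms to $\mathcal G$. All embeddings of subgroups of $P$ below are understood to lie in the restriction of this class.

**Lemma 3.1.** *Let $v\nmid p$ be a finite place. Some subgroup $P_v\subset P$ with $\operatorname{ord}[P:P_v]\le\operatorname{ord}\lambda_v$ embeds in $J_v$.*

**Proof.** If $F'/F$ is unramified at $v$, let $\mathcal H$ be the reductive $o_v$-model of the quasi-split inner form of $\mathcal G$. Otherwise let $\mathcal H$ be the split group $Sp_{2\lfloor n/2\rfloor}$ in type $A_{n-1}$, or $\mathrm{Spin}_{2r-1}$ in type $D_r$, with its standard geometric embedding in $\mathcal G$. In all cases $|\mathcal H(k_v)|=|H_v(k_v)|$.

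We claim that every $F_v$-stable class of homomorphisms from a finite $p$-group has a representative with values in $\mathcal H(o_v)$. In the ramified case, inertia fixes $\mu_{p^\infty}$, so the class is fixed by the diagram automorphism. The representation is then self-dual in type $A$, and has nonzero invariants in type $D$. Hence in all cases the class comes from a stable class of $\mathcal H$. Its reduction has a $k_v$-point by Lang's theorem. This point lifts to $\mathcal H(o_v)$ by the Schur–Zassenhaus theorem, which proves the claim.

Let $R$ be a Sylow $p$-subgroup of $J_v$. Its order is the $p$-part of $|M_v(k_v)|$. Apply the claim to $P$ and to $R$, and conjugate both images into one Sylow $p$-subgroup $S$ of $\mathcal H(o_v)$. Then $P_v=P\cap R$ embeds in $J_v$, and $[P:P_v]\le[S:R]$. The last index is the $p$-part of $\lambda_v$. ∎

**Lemma 3.2.** *Some subgroup $P_\infty\subset P$ with $\operatorname{ord}[P:P_\infty]\le\operatorname{ord}\chi(X_u)$ embeds in $\mathcal G(F_v)$ for every real place $v$.*

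**Proof.** A finite subgroup of $\mathcal G(\mathbf C)$ is conjugate into the compact form, so only $v_0$ matters. Let $T$ be a maximal torus of $K$. By [3], we may conjugate $P$ into the normalizer of $T(\mathbf C)$. We may further assume that its image in $W$ lies in a Sylow $p$-subgroup containing a Sylow $p$-subgroup $S_K$ of $W_K$.

Let $P_\infty$ be the inverse image of $S_K$. Its index is at most the $p$-part of $[W:W_K]$. It is a finite subgroup of $T(\mathbf C)N_K(T)$, so it is conjugate into the maximal compact subgroup $N_K(T)\subset G$. ∎

### 3.3. Global embeddings

We call $P$ *admissible* if, for every subgroup $Q\subset P$, the torus $C_Q$ is anisotropic at all places above $p$. The trivial group is admissible.

**Proposition 3.3.** *Let $M$ be an arithmetic $X$-manifold arising from $\mathcal G$. If $P$ is admissible, then*
$$\operatorname{ord}\chi(M)\ge\operatorname{ord}|P|+\operatorname{ord}\mathcal L .$$

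**Proof.** Choose $\Lambda$ and $\Gamma$ as in §1.2. Let $Q$ be the intersection of $P_\infty$ and all the $P_v$. Then
$$\operatorname{ord}[P:Q]\le\operatorname{ord}\chi(X_u)+\sum_{v\nmid p}\operatorname{ord}\lambda_v. \tag{5}$$
We show that $Q$ embeds in $\Lambda$.

Its class is a homogeneous space $Y$ of $\mathcal G$ with connected stabilizer. It has local points outside $p$ by Lemmas 3.1 and 3.2, and above $p$ by (H1). By (H1) again it has an $F$-point $\varphi$. Let $Z$ be the stabilizer of $\varphi$. For a field $k\supset F$, the $\mathcal G(k)$-orbits in $Y(k)$ correspond to the kernel of $H^1(k,Z)\to H^1(k,\mathcal G)$.

There are finitely many finite places $v\nmid p$ with $\varphi(Q)\not\subset J_v$. At each of them, prescribe the element of $H^1(F_v,Z)$ attached to an embedding in $J_v$. Prescribe the trivial element at all other places, except for one place $\mathfrak p\mid p$. By (H2), these elements come from $H^1(F,Z)$. The resulting element of $H^1(F,\mathcal G)$ is trivial at the real places, hence trivial. We obtain $\varphi'\in Y(F)$ whose image is conjugate into $J_v$ for every finite $v\nmid p$.

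The same holds for $v\mid p$. Indeed, a finite $p$-subgroup of $\mathcal G(F_v)$ lies in a parahoric subgroup, hence in one of its pro-$p$ Sylow subgroups, hence in an Iwahori subgroup. By strong approximation, a $\mathcal G(F)$-conjugate of $\varphi'(Q)$ lies in $\Lambda$.

Since $\Gamma$ has no element of order $p$, this copy of $Q$ acts freely on $\Lambda/\Gamma$. So $|Q|$ divides $[\Lambda:\Gamma]$, and the result follows from (2) and (5). ∎

## 4. Divisibility of Euler characteristics

We now look for admissible groups large enough to compensate for $\delta$ in Proposition 2.1. The groups we use are those that occur in the Minkowski–Schur bounds [28].

**Lemma 4.1.** *Keep the hypotheses of §3, and exclude the case where $\mathcal G$ has type $E_7$, $e=6$ and some $e_v$ equals $3$. Then there is an admissible group $P$ with*
$$\operatorname{ord}|P|\ge\delta-\sum_{v\mid p}\tau_v .$$

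**Proof.** We may assume that
$$\tau_v<\delta\quad\text{for all }v\mid p, \tag{6}$$
since otherwise the trivial group will do.

Let $P(a)$ be a Sylow $p$-subgroup of $\mu_{p^m}\wr S_a$, and put $h(a)=\operatorname{ord}|P(a)|=am+\operatorname{ord}(a!)$. We shall use the fact that a product of $a$ consecutive terms of an arithmetic progression, with difference prime to $p$, has valuation at least $\operatorname{ord}(a!)$.

*Types $B_r$ and $C_r$.* Put $a=\lfloor2r/e\rfloor$. By (3) we have $\delta=h(a)$. If some $e_v$ were odd, the numbers
$$e_v,\ 3e_v,\ \dots,\ (2a-1)e_v \tag{7}$$
would all occur among the $d_i-1$. This would give $\tau_v\ge h(a)$, against (6).

Hence every $e_v$ is even, and each decomposition group above $p$ contains an element inverting $\mu_{p^\infty}$. Such an element inverts every $\det_\rho$. Therefore $P(a)$ is admissible, acting on the sum of the $F$-vector space $F(\mu_p)^a$ and a trivial representation.

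*Type $D_r$.* Put $a=2r/e$ if $\varepsilon=\omega^r$, and $a=\lfloor(2r-2)/e\rfloor$ otherwise. Again $\delta=h(a)$. By (S), the same representation of $P(a)$ gives a stable class.

Suppose that some $e_v$ is odd. The numbers (7) are at most $2r-3$, which gives $\tau_v\ge\delta$, unless $e=2$ and $a=r$. In that case $\omega$ and $\varepsilon$ are trivial at $v$, so
$$\tau_v\ge rm+\operatorname{ord}\big(1\cdot3\cdots(2r-3)\big)\ge h(r).$$
The last inequality holds because $2^{r-1}\cdot1\cdot3\cdots(2r-3)/r!$ is a Catalan number. By (6), every $e_v$ is therefore even.

It follows that $P(a)$ is admissible unless some subgroup $Q$ has $\dim V^Q=2$ with $SO(V^Q)$ split at a place $v\mid p$. Suppose this happens. Then $e\mid2r-2$, and $\varepsilon=\omega^{r-1}$ at $v$ by (S). Hence $\varepsilon\ne\omega^r$ and $a=(2r-2)/e$. The Pfaffian contributes at least
$$m+\operatorname{ord}(r-1)=h(a)-h(a-1)$$
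to $\tau_v$. We may then take $P(a-1)$, all of whose subgroups have $\dim V^Q>2$.

*Type $A_{n-1}$.* Here $F'$ and $E=F'(\mu_p)$ are CM fields. Put $f=[E:F']$ and $a=\lfloor n/f\rfloor$. The character $\eta=\varepsilon\omega$ of $\operatorname{Gal}(E/F)$ has order $f$, and its kernel is generated by complex conjugation.

The group $P(a)$ acts on $E^a\oplus F'^{\,n-af}$ and preserves a nondegenerate hermitian form over $F'$. Its subgroup $P$ of determinant one therefore has a stable class. By (3), we have $\operatorname{ord}|P|=\delta$. The common value is $h(a)$ if $f>1$, and $h(n)-m=h(n-1)$ if $f=1$.

Let $\Delta_v\subset\operatorname{Gal}(E/F)$ be the decomposition group of $v\mid p$. If $\Delta_v$ contains complex conjugation, then all the $C_Q$ are anisotropic at $v$, by (a). If this holds for every $v\mid p$, then $P$ is admissible.

Suppose that $\Delta_v$ does not contain complex conjugation. Then $\eta$ is faithful on $\Delta_v$, and the order $f_v$ of $\Delta_v$ divides $f$. The degrees $d$ contributing to $\tau_v$ are those with $\eta^{d-1}=\varepsilon$ on $\Delta_v$. For these, $d-1$ runs through one residue class modulo $f_v$ in $[1,n-1]$. If this class has $s$ members there, then
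$$\tau_v\ge h(s),\qquad s\ge\lfloor(n-1)/f_v\rfloor .$$
Condition (6) now forces $f>1$, $n=af$, $f_v=f$ and $s=a-1$, and the residue class must be zero. Thus $\Delta_v=\operatorname{Gal}(E/F')$. Since $p\nmid a$, we also have $\tau_v\ge\delta-m$.

In this case replace $P$ by the group $\mu_{p^m}$ of scalars on $E^a$. A nontrivial subgroup $Q$ has $f$ distinct constituents, which $\operatorname{Gal}(E/F')$ permutes transitively. The product of the corresponding characters $\det_\rho$ is trivial. So $C_Q$ is anisotropic at places of both kinds, and this group is admissible.

*Types $F_4$, $E_7$ and $E_8$.* The degrees are, respectively,
$$2,6,8,12;\qquad 2,6,8,10,12,14,18;\qquad 2,8,12,14,18,20,24,30.$$
Let $a$ be the number of degrees divisible by $e$, so that $\delta=am>0$. By [29, Theorem 3.4], there is $y\in W$ having each primitive $e$-th root of unity as an eigenvalue of multiplicity $a$.

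In a split maximal torus $T$ of the split form, let $S$ be the subtorus whose cocharacter lattice is $\ker\Phi_e(y)$. Let $P\cong(\mathbf Z/p^m)^a$ be the eigenspace of $y$ in $S[p^m]$ for one primitive $e$-th root of unity in $\mathbf Z_p$. Each Galois element acts on $P$ as a power of $y$, so the class of $P$ is stable.

For $Q\subset P$, a Galois element acts on the cocharacters of the centre of $Z_Q$ through the inverse of any element of $W$ that has the same effect on $Q$. Since $-1\in W$, the torus $C_Q$ is anisotropic at $v$ whenever $e_v$ is even.

Suppose that $e_v$ is odd. By (6), fewer than $a$ of the numbers $d_i-1$ are divisible by $e_v$. In particular $e_v>1$. Apart from the excluded case, this leaves
$$F_4:\ e=6,12;\qquad E_8:\ e=6,10,12,18,20,24,30.$$
In all these cases except $e=18$, we have $a\varphi(e)=r$, so $S=T$. For $e=18$, take for $y$ the negative of an element of $W(E_6)$ with characteristic polynomial $\Phi_9$. Then $S$ is a maximal torus of $E_6$, and it commutes with the orthogonal subgroup of type $A_2$.

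In every case, then, the connected centre of $Z_Q$ lies in $S$. The decomposition group at $v$ acts through powers of $y$, one of which has only primitive $e_v$-th roots of unity as eigenvalues on the cocharacters of $S$. So $C_Q$ is anisotropic at $v$, and $P$ is admissible. ∎

**Theorem 4.2.** *The integer $N(X)$ divides $\chi(M)$ for every arithmetic $X$-manifold $M$.*

**Proof.** Let $p\mid N(X)$, so that $p\ge37$. Whenever Lemma 4.1 applies, Propositions 2.1 and 3.3 give
$$\operatorname{ord}\chi(M)\ge\sum_{d_i\ \mathrm{plain}}\operatorname{ord}|WK_{d_i}(F)|,$$
and Lemma 2.3(1) finishes the proof.

Two cases remain. In both, $\operatorname{ord}N(X)=1$, so by (2) it suffices to prove that $\operatorname{ord}\mathcal L\ge1$.

Suppose that $\mathcal G$ has type $E_7$, with $e=6$ and $e_v=3$ for some $v$. Then $p=691$ or $43867$, with irregular index $12$ or $18$ respectively. By Lemma 2.3(2), each of the degrees $6,12,18$ contributes at least $m$ to the first sum of Proposition 2.1. The degree $10$ gives $\tau_v\ge m$. As $\delta=3m$, we obtain $\operatorname{ord}\mathcal L\ge m$.

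Suppose that $\mathcal G$ has type $E_6$, with degrees $2,5,6,8,9,12$. Then $p=691$, which has the irregular indices $12$ and $200$ [32, Tables]. If $\delta=0$, we use Lemma 2.3(1). Otherwise, since $e\mid690$, we have $e=2$, $6$ or $10$. Then $\delta$ is at most $6m$, $3m$ or $m$ respectively. By Lemma 2.3(2), the plain degrees contribute at least $8m$, $4m$ or $2m$ respectively. Again $\operatorname{ord}\mathcal L\ge m$. ∎

**Theorem 4.3.** *Assume that the Dynkin diagram has no nontrivial automorphism. For every prime $p$, there is an arithmetic $X$-manifold $M$ with $\operatorname{ord}c(M)=\operatorname{ord}N(X)$.*

**Proof.** Apply (H2) to the split adjoint group over $\mathbf Q$. We obtain a group $\mathcal G$ with $\mathcal G(\mathbf R)=G$ that is split at all primes other than $p$. Choose $\Lambda$ hyperspecial at these primes.

Let $q$ be as in §2 if $p$ is odd, and let $q=3$ if $p=2$. The kernel $\Gamma$ of the surjection $\Lambda\to\mathcal G(\mathbf F_q)$ is torsion-free. By (1), the number $c(\Gamma\backslash X)$ is a $p$-adic unit times
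$$\prod_i(q^{d_i}-1)\,\zeta(1-d_i)/2 .$$
By von Staudt's theorem, $q^{d}-1$ has the same $p$-part as the denominator of $\zeta(1-d)/2$ for even $d$. The result follows. ∎

## 5. Regular primes and tangential maps

The following construction adapts Borel's compact Clifford–Klein forms [1] to a cyclotomic field.

**Proposition 5.1.** *If $p$ is an odd regular prime, there is a closed $X$-manifold $M$ such that $c(M)$ is a $p$-adic unit.*

**Proof.** Let $E=\mathbf Q(\mu_{p^2})$, with maximal real subfield $F$. Let $\mathfrak p$ be the prime of $F$ above $p$, and let $\varepsilon_E$ be the character of $E/F$.

Twist the split simply connected group of the type of $G$ along $E/F$ by the Chevalley involution. The resulting group $\mathcal U$ is reductive over $o_F[1/p]$ and compact at every real place. Its adjoint group has a maximal torus $T$ on whose characters $\operatorname{Gal}(E/F)$ acts by $-1$. In particular $T$ is anisotropic at $\mathfrak p$.

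Since $G$ has a compact maximal torus, it is obtained from the compact form by twisting with an element of $H^1(F_{v_0},T)$. By (H2), this element comes from a global one that is trivial outside $v_0$ and $\mathfrak p$. Let $\mathcal G$ be the corresponding twist of $\mathcal U$. Then $\varepsilon_i=\varepsilon_E^{d_i}$, and we may choose $\Lambda$ hyperspecial outside $\mathfrak p$. The lattice $\Lambda$ is cocompact, because $F\neq\mathbf Q$.

The prime $q$ of §2 is inert in $E$. Write $\mathfrak q=qo_F$, and let $\Gamma$ be the kernel of the surjection $\Lambda\to\mathcal U(k_{\mathfrak q})$. It is torsion-free, as $q$ is odd and unramified. Up to a power of $q$, its index is
$$\prod_i\big(N\mathfrak q^{\,d_i}-\varepsilon_i(\mathfrak q)\big).$$
Factor the $L$-functions of $F$, and their Euler factors at $\mathfrak q$, in terms of Dirichlet characters. Formula (1) shows that $c(\Gamma\backslash X)$ is a $p$-adic unit times
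$$\prod_i\ \prod_{\substack{\psi\bmod p^2\\ \psi(-1)=(-1)^{d_i}}}b(d_i,\psi).$$
Every factor is a unit, by Lemma 2.2. ∎

Okun's construction requires a finite cover, whose degree we must keep prime to $p$. We use the method of Deligne and Sullivan [9], in the following form ([11, Proposition 8.8]; see also [12]). Let $R\subset\mathbf C$ be a strictly henselian discrete valuation ring with residue field $k$, let $\mathcal H$ be a split reductive group, and let $\ell\ne\operatorname{char}k$ be a prime. For any subgroup $\Gamma\subset\mathcal H(R)$, the map from $B\Gamma$ to the $\ell$-completion of $B\mathcal H(\mathbf C)$ factors up to homotopy through $B\overline\Gamma$, where $\overline\Gamma$ is the image of $\Gamma$ in $\mathcal H(k)$.

**Proposition 5.2.** *The manifold $M$ constructed above has a cover $M'$ of degree prime to $p$ that admits a tangential map to $X_u$.*

**Proof.** Choose a prime $\mathfrak q'$ of $F$ not dividing $pq$. Let $\Gamma'\subset\Gamma$ be the inverse image of a Sylow $p$-subgroup of the reduction of $\Gamma$ modulo $\mathfrak q'$. Put $M'=\Gamma'\backslash X$, and consider the map $M'=B\Gamma'\to BG_{\mathbf C}$.

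For $\ell\ne q$, reduction at $\mathfrak q$ shows that this map is null-homotopic after $\ell$-completion. For $\ell=q$, reduction at $\mathfrak q'$ factors the completed map through the classifying space of a finite $p$-group. That space is $\mathbf F_q$-acyclic, so the completed map is again null-homotopic. Now $M'$ is a finite complex, and $BG_{\mathbf C}$ is simply connected of finite type. Hence the map itself is null-homotopic [31, Theorem 3.2].

The homotopy fibre of $BK\to BG_{\mathbf C}$ is $X_u$. The map $M'\to BK$ classifying $\Gamma'\backslash G$ therefore lifts to $X_u$. Both tangent bundles are associated with the isotropy representation of $K$, so the lift is tangential. ∎

**Theorem 5.3.** *The three conditions of Theorem B are equivalent.*

**Proof.** Comparison of Euler classes shows that a tangential map $M\to X_u$ has degree $\pm c(M)$. Propositions 5.1 and 5.2 thus give (1) ⇒ (2) for irreducible $X$, and the general case follows by taking products. The same observation gives (2) ⇒ (3).

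Suppose that $p$ has an irregular index $k$. Let $X$ be the quaternionic hyperbolic space of quaternionic dimension $k/2-1\ge5$. It has type $C_{k/2}$, so $p\mid N(X)$, whereas $\chi(X_u)=k/2$ is prime to $p$. Every $X$-manifold is arithmetic, and Theorem 4.2 gives $\operatorname{ord}c(M)>0$. This proves (3) ⇒ (1). ∎

## 6. Examples

### 6.1. Classical spaces

For quaternionic hyperbolic $n$-space, and for the Siegel upper half space of genus $n+1$, we have
$$N(X)=N_2N_4\cdots N_{2n+2}.$$
This equals $691$ for $n=5,6$. It equals $691\cdot3617$ for $n=7$, and $691\cdot3617\cdot43867$ for $n=8$.

A smooth compact arithmetic quotient $M$ of the complex $n$-ball satisfies $\chi(M)=(n+1)\chi(\mathcal O_M)$. Hence $691$ divides $\chi(\mathcal O_M)$ as soon as $n\ge11$ and $691\nmid n+1$.

### 6.2. The Cayley plane

Here $G$ has type $F_4$ and is the full isometry group of $X$. It is connected, so all $X$-manifolds are orientable. The compact dual has Euler characteristic $3$ and signature $\pm1$. By proportionality, a closed $X$-manifold $M$ has signature $\pm c(M)$. In particular $c(M)$ is an integer, and $\chi(M)=3c(M)$. Theorem C is therefore equivalent to the following statement.

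**Theorem 6.1.** *The integers $c(M)$, for $M$ a closed Cayley hyperbolic manifold, generate $691\,\mathbf Z$.*

**Proof.** They are divisible by $691$ by Theorem 4.2. For each prime $p$ we must find a closed $M$ with $\operatorname{ord}c(M)=\operatorname{ord}691$. Proposition 5.1 does this for the odd regular primes.

Let $F$ be $\mathbf Q(\sqrt2)$ or $\mathbf Q(\sqrt5)$. By (H2), there is a group $\mathcal G$ over $F$ that gives $G$ at one real place and is compact at the other. Being of type $F_4$, it splits at all finite places, and we take every $J_v$ hyperspecial. Let $\mathfrak q$ be an odd unramified prime of $F$. By (1), the principal congruence subgroup of level $\mathfrak q$ defines a closed manifold $M$ with
$$c(M)=2^{-8}\,N\mathfrak q^{24}\prod_{d=2,6,8,12}(N\mathfrak q^{\,d}-1)\,\zeta_F(1-d).$$
The formula $\zeta_F(1-d)=B_dB_{d,\chi_F}/d^2$ gives the following values.

| $F$ | $\zeta_F(-1)$ | $\zeta_F(-5)$ | $\zeta_F(-7)$ | $\zeta_F(-11)$ |
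|---|---|---|---|---|
| $\mathbf Q(\sqrt2)$ | $1/12$ | $361/252$ | $24611/240$ | $691\cdot39411047/2520$ |
| $\mathbf Q(\sqrt5)$ | $1/30$ | $67/630$ | $361/120$ | $691\cdot1150921/16380$ |

For $p=2$, take $F=\mathbf Q(\sqrt2)$ and $\mathfrak q=(3)$. The product of the zeta values has valuation $-11$, and $\prod(9^d-1)$ has valuation $19$. So $c(M)$ is odd.

For irregular $p$, take $\mathfrak q$ above an odd prime that splits in $F$ and is a primitive root modulo $p$. Since $p\ge37$, only the numerators in the table contribute to $\operatorname{ord}c(M)$. The products of the numerators in the two rows have greatest common divisor $19^2\cdot691$, and $19$ is regular. One of the two fields therefore gives the required manifold. ∎

## References

1. A. Borel, *Compact Clifford–Klein forms of symmetric spaces*, Topology 2 (1963).
2. A. Borel and G. Prasad, *Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups*, Publ. Math. IHÉS 69 (1989).
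3. A. Borel and J.-P. Serre, *Sur certains sous-groupes des groupes de Lie compacts*, Comment. Math. Helv. 27 (1953).
4. M. Borovoi, *Abelianization of the second nonabelian Galois cohomology*, Duke Math. J. 72 (1993).
5. M. Borovoi, *Abelian Galois cohomology of reductive groups*, Mem. Amer. Math. Soc. 132 (1998).
6. K. S. Brown, *Euler characteristics of discrete groups and G-spaces*, Invent. Math. 27 (1974).
7. J. G. Chen, *Non-cobordant hyperbolic manifolds*, arXiv:2501.11610.
8. K. Corlette, *Archimedean superrigidity and hyperbolic geometry*, Ann. of Math. 135 (1992).
9. P. Deligne and D. Sullivan, *Fibrés vectoriels complexes à groupe structural discret*, C. R. Acad. Sci. Paris 281 (1975).
10. V. Emery and I. Kim, *Quaternionic hyperbolic lattices of minimal covolume*, Forum Math. Sigma 10 (2022).
11. E. M. Friedlander, *Étale homotopy of simplicial schemes*, Ann. of Math. Studies 104, 1982.
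12. E. M. Friedlander and G. Mislin, *Cohomology of classifying spaces of complex Lie groups and related discrete groups*, Comment. Math. Helv. 59 (1984).
13. G. Gras and J.-F. Jaulent, *Sur les corps de nombres réguliers*, Math. Z. 202 (1989).
14. M. Gromov and R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).
15. B. H. Gross, *On the motive of a reductive group*, Invent. Math. 130 (1997).
16. G. Harder, *A Gauss–Bonnet formula for discrete arithmetically defined groups*, Ann. Sci. École Norm. Sup. 4 (1971).
17. F. Hirzebruch, *Automorphe Formen und der Satz von Riemann–Roch*, Symposium Internacional de Topología Algebraica, Mexico, 1958.
18. M. Kolster, *K-theory and arithmetic*, in Contemporary developments in algebraic K-theory, ICTP Lecture Notes 15, 2004.
19. M. Kolster and A. Movahhedi, *Galois co-descent for étale wild kernels and capitulation*, Ann. Inst. Fourier 50 (2000).
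20. R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).
21. J.-F. Lafont and R. Roy, *A note on the characteristic classes of non-positively curved manifolds*, Expo. Math. 25 (2007); arXiv:math/0410125.
22. G. A. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.
23. A. Movahhedi and T. Nguyen Quang Do, *Sur l'arithmétique des corps de nombres p-rationnels*, Sém. Théorie des Nombres Paris 1987–88, Birkhäuser, 1990.
24. B. Okun, *Nonzero degree tangential maps between dual symmetric spaces*, Algebr. Geom. Topol. 1 (2001).
25. G. Prasad, *Volumes of S-arithmetic quotients of semi-simple groups*, Publ. Math. IHÉS 69 (1989).
26. G. Prasad and S.-K. Yeung, *Nonexistence of arithmetic fake compact Hermitian symmetric spaces of type other than $A_n$ ($n\le4$)*, J. Math. Soc. Japan 64 (2012).
27. J.-P. Serre, *Cohomologie des groupes discrets*, Ann. of Math. Studies 70, 1971.
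28. J.-P. Serre, *Bounds for the orders of the finite subgroups of G(k)*, in Group representation theory, EPFL Press, 2007.
29. T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).
30. R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975).
31. D. Sullivan, *Genetics of homotopy theory and the Adams conjecture*, Ann. of Math. 100 (1974).
32. L. C. Washington, *Introduction to cyclotomic fields*, 2nd ed., Springer, 1997.
33. A. Wiles, *The Iwasawa conjecture for totally real fields*, Ann. of Math. 131 (1990).
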